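\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\X}{\mathfrak X}
\newcommand{\LL}{\mathsf L}
\newcommand{\Rb}{\overline R}
\newcommand{\Co}{\mathcal C^{\circ}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}

\begin{document}

\title{On the tameness of noetherian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

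\begin{abstract}
One-dimensional noetherian local domains are locally tame, and they are globally tame precisely when they are analytically irreducible. We study noetherian local domains $R$ of arbitrary dimension, with no assumption on the conductor, the completion, or the residue field. We prove that $R$ is globally tame if and only if it has finite elasticity, if and only if its integral closure is local and module-finite and two class groups attached to $R$ are finite. The finiteness of these groups alone implies local tameness. If the completion has a non-zero associated prime of dimension one, then every non-zero non-unit is a product of a bounded number of atoms, whatever the class groups are. If $R$ is unibranch or has depth at least two, and if it neither has this boundedness property nor is globally tame, then it is not locally tame and its set of distances is infinite.
\end{abstract}

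\maketitle

\section{Introduction}

In a noetherian domain every non-zero non-unit is a product of atoms (irreducible elements), usually in many ways. Factorization theory measures this non-uniqueness by arithmetical invariants, and one of its guiding problems asks which ring theoretical conditions make these invariants finite (\cite{GHK}). Many sufficient conditions are known. Conditions that are also necessary are available for only a few classes of domains.

We recall the invariants in question. The {\it set of lengths} $\LL(a)$ consists of all $k$ such that $a$ is a product of $k$ atoms. The {\it elasticity} is the supremum of the ratios $\max\LL(a)/\min\LL(a)$, and the {\it set of distances} collects the differences of consecutive lengths. A domain is {\it locally tame} if for each atom $u$ there is a bound $N$ such that, in any factorization of a multiple of $u$, one can make $u$ appear by exchanging at most $N$ atoms for at most $N$ others. It is {\it globally tame} if one bound serves for all $u$.

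The closest earlier results are the following.
\begin{itemize}
\item Mori domains with non-zero conductor are locally tame under finiteness conditions on their class groups and on the residue ring modulo the conductor (\cite[Theorems 2.11.9 and 3.3.4]{GHK}, \cite{GH08b,Ka16}).
\item Finite elasticity was characterized by Halter-Koch for orders in number fields \cite{HK95}, and by Kainrath for finitely generated domains \cite{Ka05} (see also \cite{Ka20}).
\item Extending work of Hassler \cite{Ha02}, Geroldinger and Roitman \cite{GR} proved that all strongly primary domains, among them the one-dimensional local Mori domains, are locally tame. They also determined the globally tame ones. Their key step deals with a vanishing conductor.
\end{itemize}

Local domains of higher dimension present two new difficulties. The integral closure need not be noetherian, and there can be infinitely many singular primes of depth one. Moreover, class groups appear, and an infinite class group by itself implies nothing: a Dedekind domain with class group $\Z$ and primes only in the classes $\pm1$ is globally tame. Kainrath's theorem on infinite class groups \cite{Ka99} requires primes in all classes, whereas the distribution of primes is not understood even for local complete intersections (see the problem posed in \cite{Wi}).

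In the present paper $(R,\m)$ is an arbitrary noetherian local domain. We attach to it the divisor class group $\mathcal C(\Rb)$ of its integral closure and the class group $\Co(R)$ of its punctured spectrum. Both vanish in dimension one, and $\Co(R)$ is the $v$-class group if $\depth R\ge2$. We prove the following.
\begin{itemize}
\item $R$ is globally tame if and only if it has finite elasticity, if and only if $\Rb$ is local and finite over $R$ and both class groups are finite (Theorem \ref{global}).
\item If both class groups are finite, then $R$ is locally tame (Theorem \ref{local}).
\item If the completion of $R$ has a non-zero associated prime of dimension one, then $\min\LL(a)$ is bounded on $R$, so that $R$ is locally tame (Theorem \ref{bounded}).
\item Let $\Rb$ be local or $\depth R\ge 2$. If neither of the last two statements applies, then $R$ is not locally tame and its set of distances is infinite (Corollary \ref{three}).
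\end{itemize}
The first three statements hold without restriction. Example \ref{glued} shows that the last one does not, and for domains of the type occurring there we have only a sufficient condition for local tameness.

The proofs rest on two algebraic results. Every divisor class contains reduced divisors with a bounded number of components (Proposition \ref{moving}), which replaces any knowledge of the distribution of primes. A finite class group forces the integral closure to be finite (Proposition \ref{structure}). Both hold whenever the completion has no associated prime of dimension one.

\section{Background on noetherian local domains}

We write $\N$ for the positive integers and $[a,b]$ for discrete intervals. Rings are commutative, and $R^\bullet=R\setminus\{0\}$ for a domain $R$. A ring extension is {\it finite} if it is module-finite.

\smallskip\noindent
{\bf Arithmetic of domains.} Let $R$ be a noetherian domain which is not a field. For $a\in R^\bullet$ the set $\LL(a)=\LL_R(a)$ is finite and non-empty, with $\LL(a)=\{0\}$ for units. We put $\Lambda(a)=\Lambda_R(a)=\min\LL(a)$ and
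\[
\Lambda(R)=\sup\{\Lambda(a)\mid a\in R^\bullet\},\qquad \rho_k(R)=\sup\{\max\LL(a)\mid k\in\LL(a)\}.
\]
The elasticity and the set of distances are denoted by $\rho(R)$ and $\Delta(R)$. The {\it catenary degree} $\mathsf c(R)$ is the least $N\le\infty$ such that any two factorizations of an element are linked by steps exchanging at most $N$ atoms for at most $N$ others. Finally, $\omega(a)$ is the least $N\le\infty$ such that every product divisible by $a$ has a subproduct of at most $N$ factors divisible by $a$.

\begin{lemma}\label{arith}
Let $R$ be a noetherian domain which is not a field.
\begin{enumerate}
\item We have $\omega(a)<\infty$ for all $a\in R^\bullet$, and $R$ is globally tame if and only if $\omega$ is bounded on the atoms. In this case $\rho(R)$ and $\mathsf c(R)$ are finite. If $\mathsf c(R)$ is finite, then so is $\Delta(R)$.
\item Suppose that, for each atom $u$ and each $k\in\N$, the numbers $\Lambda(a/u)$ are bounded as $a$ runs through the products of $k$ atoms that are divisible by $u$. Then $R$ is locally tame.
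\item If $R$ is locally tame and $x$ is a non-zero fraction, then there is $\tau(x)\in\N$ such that $\Lambda(a/x)\le\Lambda(a)+\tau(x)$ whenever $a,a/x\in R^\bullet$.
\item If $\Lambda(R)<\infty$, then $R$ is locally tame, $\mathsf c(R)<\infty$, and $\rho_k(R)=\infty$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. See \cite[Theorem 4.2]{GH08a}, \cite[Proposition 3.5]{GK}, and \cite[Theorems 1.6.3 and 1.6.6]{GHK}.

2. In a factorization of a multiple of $u$, take a subproduct $a$ of at most $\omega(u)$ atoms that is divisible by $u$. Replace it by $u$ times a shortest factorization of $a/u$.

3. Multiplication by an atom increases $\Lambda$ by at most one. Division by an atom $u$ increases it by at most the bound attached to $u$ in the definition of local tameness.

4. Local tameness follows from 2. Any $\Lambda(R)+1$ atoms can be exchanged for fewer, whence $\mathsf c(R)\le\Lambda(R)+1$. For the last assertion consider the powers of an atom.
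\end{proof}

\noindent
{\bf The completion and the transform.} From now on $(R,\m)$ is a noetherian local domain with quotient field $K\ne R$, integral closure $\Rb$, and completion $A$. The {\it transform} of $R$ is
\[
T=\bigcup_{n\in\N}(R:\m^n)=\bigcap_{\p\ne\m}R_\p .
\]
Thus $T=K$ if $\dim R=1$, and $T=R$ if $\depth R\ge2$. We say that $T$ is finite if it is finite over $R$. In that case $\dim R\ge2$, $T\subseteq\Rb$, and $\m^rT\subseteq R$ for some $r\in\N$. The {\it dimension} of a prime $P$ of $A$ is $\dim A/P$.

\begin{lemma}\label{facts}~
\begin{enumerate}
\item $T$ is finite if and only if $A$ has no associated prime of dimension one.
\item A complete noetherian local domain has finite integral closure. It is finite over a subring $Q$ which is a power series ring over a field or over a complete discrete valuation ring, and $Q$ can be chosen so that the extension of quotient fields is separable.
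\item If $Q$ is a complete noetherian local domain and $f\in Q^\bullet$, then all $f'$ sufficiently close to $f$ are non-zero and satisfy $\max\LL(f')\le\max\LL(f)$.
\item $\Rb$ is a semilocal Krull domain whose residue fields are finite over $R/\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. As $T/R\cong H^1_\m(R)\cong H^1_\m(A)$, this is Grothendieck's Finiteness Theorem \cite[9.5.2]{BS} for $A$.

2. See \cite[(31.6) and (32.1)]{Na}. Separability in positive characteristic is the Cohen--Gabber theorem \cite[Theorem 1.1]{KS}.

3. By the strong approximation theorem \cite{PP} (see also \cite{Ro}), a solution of a polynomial equation over $Q$ modulo a sufficiently high power of the maximal ideal is congruent, modulo the maximal ideal, to an exact solution. Apply this to $Y_1\cdots Y_{h+1}=f$, where $h=\max\LL(f)$.

4. This is the Mori--Nagata theorem \cite[(33.10)]{Na}.
\end{proof}

\noindent
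{\bf Divisors.} Let $\X$ be the set of primes $\p\ne\m$ with $\depth R_\p=1$. A non-zero element of a noetherian domain lies in only finitely many primes of depth one, and the domain is the intersection of its localizations at the primes of depth one. In particular, $T=\bigcap_{\p\in\X}R_\p$.

A {\it divisor} is a family $D=(D_\p)_{\p\in\X}$ of non-zero principal fractional $R_\p$-ideals such that $D_\p R_\q=D_\q$ whenever $\q\subseteq\p$, and whose {\it support} $\{\p\mid D_\p\ne R_\p\}$ is finite. Supports are upward closed in $\X$. Divisors form a group, written additively. Its quotient by the principal divisors $\dv(x)=(xR_\p)_\p$ is the {\it class group $\Co(R)$ of the punctured spectrum}, and $[D]$ denotes the class of $D$. If $\depth R\ge2$, then divisors correspond to $v$-invertible $v$-ideals (compare also the almost Cartier divisors of \cite{Har}). We only need the evident case: if $R=\Rb$ and $\dim R\ge2$, then $\Co(R)$ is the divisor class group $\mathcal C(R)$.

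We call $D$ {\it effective}, and write $D\ge0$, if $D_\p\subseteq R_\p$ for all $\p$. The effective principal divisors form a monoid isomorphic to $T^\bullet/T^\times$. The {\it degree} of $D\ge 0$ is the sum of the lengths of the $R_\p/D_\p$ over all $\p\in\X$ of height one. It is additive, and it is positive for $D\ne0$ by the Principal Ideal Theorem. A {\it part} of $D$ is a divisor $E$ with $0\le E\le D$. Two divisors are {\it disjoint} if their supports are, and otherwise they {\it meet}. An effective divisor $D$ is {\it reduced} if $D_\p\not\subseteq\p^2R_\p$ for all $\p\in\X$.

\begin{lemma}\label{divisors}
Let $D$ and $D'$ be effective divisors.
\begin{enumerate}
\item There is a non-zero ideal $L\subseteq R$ with $L_\p=D_\p$ for all $\p\in\X$.
\item If $D$ and $D'$ are disjoint, then every part of $D+D'$ is uniquely the sum of a part of $D$ and a part of $D'$.
\item If $D$ is reduced, then it is a sum of pairwise disjoint non-zero divisors, called its {\rm components}, whose subsums are precisely the parts of $D$. The support of each component contains a prime of height one.
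\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $L$ be the intersection of $R$ and the $D_{\p'}$ with $\p'$ in the support. For $\p,\p'\in\X$, the ring $R_\p R_{\p'}$ is the intersection of the $R_\q$ with $\q\in\X$ and $\q\subseteq\p\cap\p'$. Hence $D_{\p'}R_\p=\bigcap_\q D_\q\supseteq D_\p$. Now use that localization commutes with finite intersections.

2. Since supports are upward closed, the restrictions of a part of $D+D'$ to the two supports are divisors.

3. If $E$ is a part of $D$, then $E_\p\in\{R_\p,D_\p\}$, and the same alternative holds at any two comparable primes of the support of $D$. So the components are the restrictions of $D$ to the connected components of its support, ordered by inclusion.
\end{proof}

\section{On the class groups of noetherian local domains}

We begin with a version for cosets of the local Bertini theorem of Flenner and Trivedi \cite{Fl,Tr}. Like their proofs, ours uses derivations on the completion.

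\begin{lemma}\label{bertini}
Let $I\subseteq\m$ be an ideal and $x_0\in R$. There is an $x\in x_0+I$ such that $x\notin\p^2R_\p$ for all primes $\p\not\supseteq I$.
\end{lemma}

\begin{proof}
Let $P\not\supseteq I$ be a prime of $A$, of dimension $d+1$. By Lemma \ref{facts}.2, the partial derivatives with respect to $d$ of the variables of a suitable power series subring extend to derivations $\partial_1,\dots,\partial_d$ of the quotient field of $A/P$. After multiplication by a non-zero element they map $A/P$ into itself, and so they are continuous. As $R$ is dense in $A$, there are $t_1,\dots,t_d\in R$ with $\det(\partial_it_j)\ne0$. Let $f\in I(A/P)$ be a non-zero multiple of this determinant, and also of the residue characteristic if $A/P$ has mixed characteristic. Then $Y=\spec\,(A/P)[1/f]$ has dimension at most $d$, and all its points have the same characteristic. By noetherian induction, finitely many such $Y$ cover $\spec A\setminus V(IA)$.

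Put $j_Y(x)=(x,\partial_1x,\dots,\partial_dx)\in\mathcal O(Y)^{d+1}$. If $x\in\p^2R_\p$, then $j_Y(x)$ vanishes at all points of $Y$ lying over $\p$. Thus it suffices to find $x\in x_0+I$ such that no $j_Y(x)$ has a zero.

Where $y\in I$ does not vanish, the vectors $j_Y(y),j_Y(yt_1),\dots,j_Y(yt_d)$ form a basis. So there are $y_1,\dots,y_n\in I$ such that the $j_Y(y_l)$ generate $\mathcal O(Y)^{d+1}$ for each $Y$. The equation $j_Y(x_0)+\sum C_lj_Y(y_l)=0$ defines an affine space bundle $Z_Y\subseteq\mathbb A^n_Y$ of relative dimension $n-d-1$, whence $\dim Z_Y<n$.

Consider all $Y$ of one characteristic. We choose $c_1,\dots,c_n\in R$ successively, killed by their derivations, such that the hyperplane $C_l=c_l$ contains no irreducible component of any of the sets $Z_Y\cap\{C_1=c_1,\dots,C_{l-1}=c_{l-1}\}$. This is possible because each component excludes at most one residue class modulo a prime $P'\in Y$, and we have infinitely many candidates that are pairwise incongruent modulo each $P'$. In characteristic $p>0$ take the powers of $t^p$, where $t\in\m$ avoids the finitely many $P'$. In characteristic zero take integers, divisible by the characteristic of $R/\m$ if this is positive. Each hyperplane lowers the dimension, so the last intersection is empty, and $j_Y(x_0+\sum c_ly_l)$ has no zero.

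We apply this first to the $Y$ of positive characteristic, and then, starting from the element obtained, to those of characteristic zero. The second step does not change $j_Y(x)$ for the former $Y$.
\end{proof}

Let $Q$ be a regular local ring, and let $A'\supseteq Q$ be a domain, finite over $Q$. Suppose that the extension of quotient fields is separable of degree $e$, and fix a primitive element $\theta\in A'$. For a non-zero ideal $M$ of $A'$, the $Q$-module $(\bigwedge^e_QM)^{**}$ is reflexive of rank one, hence free. We obtain a map
\[
\nu\colon M\to({\textstyle\bigwedge^e_Q}M)^{**}\cong Q,\qquad \nu(\xi)=\xi\wedge\theta\xi\wedge\dots\wedge\theta^{e-1}\xi .
\]

\begin{lemma}\label{norm}
If $\dim Q\ge2$, then there is a $k\in\N$ such that every non-zero ideal $M$ of $A'$ contains an element $\xi$ with $\nu(\xi)\ne0$ and $\max\LL_Q(\nu(\xi))\le k$.
\end{lemma}

\begin{proof}
Let $\n$ be the maximal ideal of $Q$, and let $\delta\in Q^\bullet$ be the discriminant of $\theta$. By prime avoidance there is a regular system of parameters $t_1,\dots,t_d$ with $\delta\notin(t_3,\dots,t_d)$. Fix $N\ge2$ with $\delta\notin(t_3,\dots,t_d)+\n^N$.

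Now let $M$ be given. Its non-free locus over $Q$ has dimension at most $d-2$. By prime avoidance we can change $t_3,\dots,t_d$ successively by elements of $\n^N$ so that, for $J=(t_3,\dots,t_d)$, the module $M$ is free at all primes of $V(J)\setminus\{\n\}$. The ring $Q'=Q/J$ is regular of dimension two, and $\delta$ has order less than $N$ in $Q'$. The bidual $F$ of $M/JM$ over $Q'$ is free of rank $e$, and $M/JM\to F$ is an isomorphism on the punctured spectrum. The element $\theta$ acts on $F$ by a matrix $\Theta$ whose characteristic polynomial has discriminant $\delta$. Put $\nu'(\eta)=\det(\eta,\Theta\eta,\dots,\Theta^{e-1}\eta)$ for $\eta\in F$. If $\eta$ is the image of $\xi\in M$, then $\nu'(\eta)$ and $\nu(\xi)+J$ generate the same ideal on the punctured spectrum of $Q'$, and so they are associated.

A matrix with distinct eigenvalues over an algebraically closed field has a cyclic vector. By the Nullstellensatz over $\Z$, there is therefore an $h$, depending only on $e$, such that $\delta^h$ lies in the ideal generated by the coefficients of the form $\nu'$. Interpolation on the grid $\{1,t_1,\dots,t_1^e\}^e$ shows that $t_1^{e^4}$ times any coefficient lies in the ideal generated by the values of $\nu'$. Hence some value $\nu'(\eta)$ has order at most $hN+e^4$.

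For large $n$, the element $y=t_1^n+t_2^{n+1}$ kills the cokernel of $M/JM\to F$, so $y\eta$ is the image of some $\xi\in M$. Moreover, $y$ is irreducible in $Q'$, since its initial form for the weights $(n+1,n)$ is an irreducible polynomial. Thus $\nu'(y\eta)=y^e\nu'(\eta)$ is non-zero and has at most $k=e+hN+e^4$ prime factors in $Q'$. Since non-units of $Q$ remain non-units in $Q'$, the same holds for $\nu(\xi)$ in $Q$.
\end{proof}

\begin{proposition}\label{moving}
Let $T$ be finite. There is a $k\in\N$ such that, for every finite set $\Sigma\subseteq\X$, every class of $\Co(R)$ contains a reduced divisor with at most $k$ components whose support avoids $\Sigma$.
\end{proposition}

\begin{proof}
The minimal primes $P_1,\dots,P_s$ of $A$ contract to zero in $R$, and they have dimension at least two by Lemma \ref{facts}.1. For each $A_i=A/P_i$ fix $Q_i$ as in Lemma \ref{facts}.2 and a primitive element $\theta_i\in A_i$, of degree $e_i$. Fix $c_i\in\bigcap_{j\ne i}P_j\setminus P_i$.

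Write the given class as $-[D]$ with $D\ge0$, and let $L$ be as in Lemma \ref{divisors}.1. Let $\nu_i$ be the map attached to $M_i=LA_i$, and let $\xi_i\in LA$ lift an element provided by Lemma \ref{norm}. For $\xi=\sum c_i\xi_i$ we have $\nu_i(\xi)=\mathrm N(c_i)\nu_i(\xi_i)$, where $\mathrm N$ is the norm to $Q_i$. This element is non-zero and has at most $k_i$ prime factors, with $k_i$ independent of $D$. By Lemma \ref{facts}.3 and the density of $L$ in $LA$, there are $x_0\in L$ and $N\in\N$ such that the same holds for $\nu_i(x)$, for all $i$ and all $x\in x_0+\m^NL$.

We claim that such an $x$ fails to generate $L_\p$ for at most $k=\sum e_ik_i$ primes $\p$ of height one. Given such a $\p$, let $P$ be a minimal prime of $\p A$. It has height one and lies over $\p$. Choose $i$ with $P_i\subseteq P$. Then $P/P_i$ has height one, so by going-down it contracts to $\pi Q_i$ for a prime element $\pi$. Since $x\in\p L_\p$, Nakayama's Lemma gives $(M_i/A_ix)_P\ne0$. Hence $M_i/Q_i[\theta_i]x$ does not vanish at $\pi Q_i$, which means that $\pi$ divides $\nu_i(x)$. At most $e_i$ primes of $A_i$ lie over $\pi Q_i$, and the claim follows.

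Enlarge $\Sigma$ so that it is upward closed and contains the support of $D$. Write $\Sigma=\{\p_1,\dots,\p_n\}$ with $\p_i\not\subseteq\p_j$ for $i<j$. For $j=1,\dots,n$ in turn, if $x_0$ does not generate $L_{\p_j}$, add to it an element of $\m^N\p_1\cdots\p_{j-1}L$ which does. In the end $x_0$ generates $L_\p$ for all $\p\in\Sigma$. Let $x$ be given by Lemma \ref{bertini} for $I=\m^N\p_1\cdots\p_nL$. The primes of $\X$ containing $I$ are those in $\Sigma$, and so $\dv(x)-D$ has the required properties.
\end{proof}

We call $\q\in\X$ {\it singular} if $R_\q$ is not a discrete valuation ring.

\begin{proposition}\label{structure}
Let $T$ and $\Co(R)$ be finite. Then $\Rb$ is finite over $R$, and there are only finitely many singular primes. For each singular prime $\q$ we have $\dim R/\q=1$, and $\Rb_\q$ is local with maximal ideal $\q R_\q$. Moreover, $\Rb=\bigcap_{\p\in\X}\Rb_\p$.
\end{proposition}

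\begin{proof}
If $\q$ is singular, then $(\q R_\q:\q R_\q)=(R_\q:\q R_\q)\ne R_\q$. So $B_\q=(\q R_\q:\q R_\q)/\q R_\q$ is an algebra of finite dimension at least two over $\kappa_\q=R_\q/\q R_\q$.

For pairwise incomparable singular primes $\q_1,\dots,\q_n$, put $I=\bigcap\q_i$ and $S=\bigcap_{\p\in\X}(I_\p:I_\p)$. Since $IS\subseteq T$, the ring $S$ is finite over $R$. Since $(I:I)\subseteq S$, we have $S_\p=(I_\p:I_\p)$ for $\p\in\X$, and this equals $R_\p$ if $\p\not\supseteq I$. For $\q\in\{\q_1,\dots,\q_n\}$, the image $O_\q$ of $S$ in $B_\q$ is a finite $R/\q$-algebra which spans $B_\q$. We omit the index $\q$ when it is fixed, and we proceed in four steps.

\smallskip
1. {\it Every singular prime $\q$ satisfies $\dim R/\q=1$.} Assume that $R'=R/\q$ has dimension at least two. Take $I=\q$, and let $\Sigma$ be the finite set of all $\p\in\X$ containing $\q$. Choose $\theta\in S$ whose image in $B$ lies outside $\kappa$ and has its characteristic polynomial in $R'[X]$. Choose $c_1\in\m\setminus\q$, lying in all primes of $\Sigma\setminus\{\q\}$, such that $O[1/c_1]$ has an $R'[1/c_1]$-basis containing $1$ and $\theta$.

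Given $c_j\in c_1R\setminus\q$, choose $x_j\in\m$ outside the primes of $\Sigma$ and outside the minimal primes of $\q+c_jR$. Put $\varepsilon_j=x_j+c_j\theta$. Its norm $N_j$ from $B$ to $\kappa$ lies in $R'$ and is congruent to a power of $x_j$ modulo $c_j$. Hence $N_j$ is a non-zero non-unit of $R'$, and no minimal prime of $N_jR'$ contains $c_j$. Let $c_{j+1}\in c_jR$ be a lift of $c_jN_j$. The element $\varepsilon_j$ is a unit of $S_\p$ for all $\p\in\Sigma$. So there is a divisor $E_j$ equal to $\varepsilon_jR_\p$ for $\p\in\Sigma$ and trivial elsewhere.

There are $i<j$ and $\eta\in K^\times$ with $E_j-E_i=\dv(\eta)$. Then $\eta\in S^\times$ and $\varepsilon_j\in\varepsilon_i\eta R_\q^\times$. Let $\mathfrak r$ be a minimal prime of $N_jR'$. It contains neither $c_1$ nor $N_i$, so $O_{\mathfrak r}$ is free, $\varepsilon_i$ is a unit in it, and $\varepsilon_jO_{\mathfrak r}=\alpha O_{\mathfrak r}$ for some $\alpha\in\kappa^\times$. As the coordinate $c_j$ of $\varepsilon_j$ is a unit of $R'_{\mathfrak r}$, so is $\alpha$. This contradicts $N_j\in\mathfrak r$.

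Thus singular primes are maximal in $\X$. For any distinct singular primes $\q_1,\dots,\q_n$, units of the rings $S_{\q_i}$ can therefore be prescribed independently to define a divisor supported in $\{\q_1,\dots,\q_n\}$. If this divisor is principal, it comes from a unit of $S$. This gives an embedding
\begin{equation}\label{embed}
\Big(\prod_{i=1}^nB_{\q_i}^\times/\kappa_{\q_i}^\times\Big)\Big/\text{(image of }S^\times)\ \hookrightarrow\ \Co(R).
\end{equation}
For each $\q=\q_i$, choose a discrete valuation ring $(V,\pi V)$ of $\kappa$ dominating $R/\q$. The $V$-algebra $W=OV\subseteq B$ is free, with a basis containing $1$. Let $J$ be its Jacobson radical.

\smallskip
2. {\it $B$ is a field.} For $0\ne\beta\in B$, let $o(\beta)$ be the largest integer $i$ with $\beta\in\pi^iW$. The function $o(\beta)+o(\beta^{-1})$ on $B^\times$ is constant on the cosets of $\kappa^\times W^\times$, so it is bounded by \eqref{embed}. Assume that $ww'=0$ with $w,w'\ne0$. For large $l$, the element $\beta=w+\pi^l$ is a unit with $o(\beta)=o(w)$, while $w'=\pi^l\beta^{-1}w'$ gives $o(\beta^{-1})\le-l$. This is a contradiction.

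\smallskip
3. {\it The number $n$ is bounded.} The group $\Gamma_\q=B^\times/\kappa^\times(1+J)$ is non-trivial. Otherwise $W\setminus\pi W\subseteq V^\times(1+J)$. A basis vector $w\ne1$ would then satisfy $w-\alpha\in J\setminus\pi W$ for some $\alpha\in V$, and $w-\alpha$ would be a unit of $W$, which is absurd.

Let $S^{(i)}$ be the set of elements of $S$ whose image in $W_{\q_i}$ lies in $V_{\q_i}+J_{\q_i}$. It is an $R$-module containing the Jacobson radical of $S$, and a unit of $S$ lies in $S^{(i)}$ if and only if its image in $\Gamma_{\q_i}$ is trivial. By Lemma \ref{facts}.4, the length of $S$ modulo its radical is at most a number $d$ depending only on $R$. If $n>d$, we may thus renumber so that $\bigcap_{i\le n}S^{(i)}=\bigcap_{i\le d}S^{(i)}$. Then $\prod_{i>d}\Gamma_{\q_i}$ embeds into the quotient of $\prod_{i\le n}\Gamma_{\q_i}$ by the image of $S^\times$, and \eqref{embed} yields $2^{n-d}\le|\Co(R)|$.

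\smallskip
4. {\it If $\q_1,\dots,\q_n$ are all the singular primes, then $S=\Rb$.} For non-singular $\p\in\X$, the ring $S_\p=R_\p$ is a discrete valuation ring. For singular $\q$, the ring $S_\q$ is local with maximal ideal $\n=\q R_\q$ by 2. Since $(\n:\n)=S_\q$, it is a discrete valuation ring or has depth at least two. Its localizations at non-maximal primes are the $R_\p$ with $\p\subsetneq\q$. So all its localizations of depth one are discrete valuation rings, and it is integrally closed. Hence $S$ is integrally closed, and all assertions follow.
\end{proof}

\section{On the arithmetic of noetherian local domains}

In dimension one, our first theorem is contained in \cite[Theorem 3.8(b)]{GR} (see also \cite{Ha02}). The idea of making factors short by twisting them with units of an overring is taken from \cite[Theorem 3.7]{GR}. There it is enough to treat the powers of one element. No such reduction is available here, and we use an extremal choice of the factors instead.

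\begin{theorem}\label{bounded}
If $A$ has a non-zero associated prime of dimension one, then $\Lambda(R)<\infty$.
\end{theorem}

\begin{proof}
Let $P$ be such a prime, and let $z\in A$ have annihilator $P$. The elements of $R^\bullet$ are regular in $A$, so they lie neither in $P$ nor in $zA$. The integral closure $V$ of $A/P$ is a discrete valuation ring, finite over $A/P$. We regard its normalized valuation $v$ also as a function on $A$. Choose $c\in\N$ such that all elements of $V$ of value at least $c$ lie in $\m(A/P)$. Then, for all $n\in\N$,
\begin{equation}\label{cond}
\{\alpha\in V\mid v(\alpha)\ge cn\}\subseteq\m^n(A/P).
\end{equation}
Elements of $R$ that are associated in $A$ are associated in $R$. We also need the following assertion.

\smallskip\noindent
{\bf A.} {\it If $x\in R^\bullet$ and $x'\in(x+zA)\setminus P$, then $x'$ is associated in $A$ to an element of $R$.}

\smallskip
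Indeed, $xP=x'P$, and both $P+xA$ and $P+x'A$ contain some $\m^n$. Hence $\m^nx\subseteq x'A$ and $\m^nx'\subseteq xA$. Put $I=\m^{n+1}x$. The class of $x'$ in $A/IA$ is killed by a power of $\m$, and $R/I$ and $A/IA$ have the same $\m$-power torsion. So there is a $y\in R$ with $y-x'\in IA\subseteq\m x'A$, which proves {\bf A}.

Let $a\in\m$ be non-zero.

\smallskip\noindent
CASE 1: $z\notin P$. Then $P\cap zA=0$, and $\m^r\subseteq P+zA$ for some $r\in\N$. By Krull's Intersection Theorem there is a largest $n$ such that
\[
a\equiv\varepsilon p_1\cdots p_n \pmod{zA}\quad\text{with }\varepsilon\in A^\times\text{ and }p_1,\dots,p_n\in\m .
\]
If $n<2r$ or $v(a)<2cr$, then $\max\LL(a)<2cr$. Otherwise write the image of $a$ in $V$ as $\alpha\beta$ with $v(\beta)=cr\le v(\alpha)$. By \eqref{cond} and the choice of $r$, there are $x'\in p_1\cdots p_r+zA$ with image $\alpha$ and $y'\in\varepsilon p_{r+1}\cdots p_n+zA$ with image $\beta$. Then $a=x'y'$, because this holds modulo $P$ and modulo $zA$. By {\bf A}, we have $a=xy$ with $x,y\in R$ associated to $x',y'$. The maximality of $n$ gives $\max\LL(x)\le r$, and $\max\LL(y)\le v(y)=cr$. Thus $\Lambda(a)\le2cr$.

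\smallskip\noindent
CASE 2: $z\in P$. Then $z^2=0$. By the Artin--Rees Lemma there is an $e$ with $zA\cap P^e=0$. By the same lemma for $zA\subseteq A/P^e$, there is an $e'$ such that, for all $y\in A$ and $n\in\N$,
\begin{equation}\label{AR}
yz\in P^e+\m^nA\quad\text{implies}\quad v(y)\ge n-e'.
\end{equation}
Fix a non-zero $t\in\m$ and put $M=e+e'+2v(t)+3c+2$.

Write $a=f_1f_2f_3$ with $f_i\in R$ (units are allowed), $v(f_1)\ge v(f_2)\ge v(f_3)$, and $v(f_1)$ as small as possible. Put $s_1=v(f_1)-v(f_2)$ and $s_2=s_3=0$. In every decomposition of $a$ with these three values, each non-unit divisor of the $i$-th factor has value at least $s_i$. For otherwise $i=1$, and moving that divisor to the second factor would lower the largest value. By \eqref{cond}, each such divisor lies in $P+\m^{\sigma_i}A$, where $\sigma_i=\max\{1,\lfloor s_i/c\rfloor\}$.

Choose $r_2,r_3\in A$ with $v(r_2)=c$ and $v(r_3)=c+1$. In the quotient field of $V$, the element $-f_1(r_2/f_2+r_3/f_3)$ has value $s_1+c$, so it is the image of some $r_1\in A$. Then $r_1f_2f_3+f_1r_2f_3+f_1f_2r_3\in P$, and therefore
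\[
a=(f_1+t^jr_1z)(f_2+t^jr_2z)(f_3+t^jr_3z)\quad\text{for all }j\in[0,3].
\]
By {\bf A}, we obtain $a=g_{1j}g_{2j}g_{3j}$ with $g_{ij}\in R$ associated to $f_i+t^jr_iz$. In particular, $v(g_{ij})=v(f_i)$.

Assume that, for some $i$ and some $j<j'$, both $g_{ij}$ and $g_{ij'}$ are products of $M$ non-units of $R$. Then
\[
(t^j-t^{j'})r_iz\in(P+\m^{\sigma_i}A)^M\subseteq P^e+\m^{\sigma_i(M-e)}A .
\]
By \eqref{AR} we get $\sigma_i(M-e)-e'\le2v(t)+s_i+c+1$. Since $s_i\le2c\sigma_i$, this contradicts the choice of $M$. So for each $i\in[1,3]$, at most one $j\in[0,3]$ satisfies $\max\LL(g_{ij})\ge M$. Hence there is a $j$ for which this fails for all $i$, and $\Lambda(a)<3M$.
\end{proof}

We turn to domains with finite transform.

\begin{lemma}\label{lengths}
Let $T$ be finite.
\begin{enumerate}
\item If $T$ is local, there is an $N$ with $\max\LL_T(a)\le N\max\LL_R(a)$ for all $a\in R^\bullet$.
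\item If $\Co(R)$ is finite, there is an $N$ with $\max\LL_{\Rb}(a)\le N\max\LL_T(a)$ for all $a\in T^\bullet$.
\item If $T$ is local and $\Co(R)$ is finite, then $\Rb$ is local.
\item If $T$ is not local, then $\rho_k(R)=\infty$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For some $r$, every product of at least $r$ non-units of $T$ lies in $\m$. Take $N=2r$.

2. We use Proposition \ref{structure}. Let $s$ be the number of singular primes and $h=|\Co(R)|$. For $x\in\Rb^\bullet$, let $\Pi(x)$ be the set of singular $\q$ with $x\in\q R_\q$. Let $E(x)$ be the divisor which equals $xR_\q$ at the singular $\q\notin\Pi(x)$, where $x$ is a unit of $\Rb_\q$, and which is trivial elsewhere.

Suppose that $a$ is a product of $2^sh^2m$ non-units of $\Rb$. Then $hm$ of them have the same set $\Pi$ and the same class $[E(x)]$. Group these into $m$ products of $h$ factors. For each group, the sum of the $E(x)$ is the divisor of a unit of $\Rb$. Dividing by these units, we obtain non-units $b_1,\dots,b_m$ of $\Rb$ which lie in $\q R_\q$ for $\q\in\Pi$ and in $R_\q^\times$ for the other singular $\q$. Hence they lie in $T$. The non-unit $a/(b_1\cdots b_{m-1})\in b_m\Rb$ also lies in $R_\q$ for both kinds of $\q$, and so in $T$. Thus $\max\LL_T(a)\ge m$, and $N=2^{s+1}h^2$ will do.

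3. Let $0\ne c\in(R:\Rb)$, and assume that a non-unit $y\in\Rb$ lies outside a maximal ideal $\mathfrak M$. Then $\max\LL_R(cy^n)$ is at most the order of $c$ in $\Rb_{\mathfrak M}$, while $\max\LL_{\Rb}(cy^n)\ge n$. This contradicts 1.\ and 2.

4. Choose $y,y'\in T$ outside the Jacobson radical whose product lies in it, and let $0\ne c\in(R:T)$. As in 3., the lengths of $cy^n$ and of $cy'^n$ in $R$ are bounded. But $\max\LL_R(c^2(yy')^n)$ is unbounded, because a power of $yy'$ lies in $\m$.
\end{proof}

\begin{proposition}\label{finite}
If $T$, $\Co(R)$, and $\mathcal C(\Rb)$ are finite, then $R$ is locally tame. If moreover $T$ is local, then $R$ is globally tame.
\end{proposition}

\begin{proof}
Let $\Omega(a)$ be the number of prime divisors of $a$ in the Krull domain $\Rb$, counted with multiplicity. On the atoms of $\Rb$ it is at most $|\mathcal C(\Rb)|$. By Lemma \ref{lengths}, there is a bound $\Omega_0$ for $\Omega$ on the atoms of $T$, and also on those of $R$ if $T$ is local.

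First let $T$ be local, with $\m^rT\subseteq R$. Suppose that an atom $u$ of $R$ divides a product of non-units of $R$. Some subproduct $b$ of at most $\Omega_0$ factors satisfies $b/u\in\Rb$. For each singular $\q$, add to $b$ a further factor lying in $\q$, if one is left. If so, then $b/u\in\q R_\q$ by Proposition \ref{structure}. If not, then the omitted factors are units of $R_\q$, and again $b/u\in R_\q$. Now $b/u\in T$. After adding $r$ further factors, or all remaining ones, we have $b/u\in R$. So $\omega$ is bounded on the atoms, and $R$ is globally tame.

In general, let $M_1,\dots,M_s$ be the maximal ideals of $T$, and choose $r$ with $(M_1\cdots M_s)^r\subseteq\m$. For $a\in T^\bullet$, let $w_j(a)$ count, with multiplicity, the prime divisors $\mathfrak P$ of $a$ in $\Rb$ with $\mathfrak P\cap T\subseteq M_j$. Then $w_j$ is additive, and $w_j(a)>0$ if and only if $a\in M_j$. With $\mu=\min_jw_j$, we have
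\begin{equation}\label{mu}
\max\LL_R(a)\le\mu(a)\quad\text{for all }a\in R^\bullet .
\end{equation}
Call a product of $rs$ atoms of $T$, with $r$ of them taken from each $M_j$, a {\it packet}. All multiples of a packet in $T$ lie in $\m$. If $\mu(a)\ge krs\Omega_0$, then every factorization of $a$ in $T$ contains $k$ disjoint packets. In particular, $\mu<2rs\Omega_0$ on the atoms of $R$.

Let $a$ be a product of $k$ atoms of $R$ that is divisible by an atom $u$. Factor these $k$ atoms in $T$. There $u$ divides a subproduct of at most $\omega_T(u)$ atoms, where $\omega_T$ is formed in $T$. Hence $a/u=b_1\cdots b_k$ with $b_i\in T$ and $\mu(b_i)\le(2rs+\omega_T(u))\Omega_0$. If $\mu(a/u)<krs\Omega_0$, then \eqref{mu} bounds $\Lambda(a/u)$. Otherwise factor the $b_i$ in $T$, withdraw $k$ disjoint packets from the resulting factorization of $a/u$, and give one packet to each $b_i$. The new factors lie in $\m$, and \eqref{mu} yields $\Lambda(a/u)\le k(3rs+\omega_T(u))\Omega_0$. Now apply Lemma \ref{arith}.2.
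\end{proof}

\begin{proposition}\label{infinite}
Let $T$ be finite and local, and let $\Co(R)$ or $\mathcal C(\Rb)$ be infinite. Then $R$ is not locally tame, $\Delta(R)$ is infinite, and $\rho_k(R)=\infty$ for some $k$.
\end{proposition}

\begin{proof}
If $\Co(R)$ is infinite, we put $S=T$ and work with the divisors of $R$. Let $\m^rT\subseteq R$. Lemma \ref{bertini} gives a non-zero $c\in\m^r$ with reduced divisor. Applied to $I=cR$ and to an $x_0\in\m^r$ outside the primes in the support of $\dv(c)$, it gives $c'\in\m^r$ whose divisor is reduced and disjoint from $\dv(c)$.

If $\Co(R)$ is finite, then $\Rb$ is finite over $R$ and local (Proposition \ref{structure} and Lemma \ref{lengths}.3), and it is its own transform. We put $S=\Rb$, work with the divisors of $\Rb$, and take any non-zero $c,c'\in(R:\Rb)$.

In both situations the class group $G$ is infinite, Proposition \ref{moving} holds with some bound $k$, and $S^\bullet/S^\times$ is the monoid of effective principal divisors. We have $cS,c'S\subseteq R$, and $C_0=\dv(cc')$ has finitely many parts. By Lemma \ref{lengths} there is an $N$ with $\max\LL_S(a)\le N\max\LL_R(a)$ on $R^\bullet$. Factoring the atoms of $R$ in $S$, we see that
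\begin{equation}\label{refine}
\LL_S(a)\cap[\ell,N\ell]\ne\emptyset\quad\text{for all }\ell\in\LL_R(a).
\end{equation}
We will prove the following assertion.

\smallskip\noindent
{\bf B.} {\it There are $H,H_0,H_1,\ldots\in\N$ and $1=x_0,x_1,x_2,\ldots\in S^\bullet$ such that for every $n\in\N$ there exist non-zero $a_0,\dots,a_n\in cc'S$ with the following properties:
\begin{enumerate}
\item[(i)] $\Lambda_R(a_jx_j)\le H_j$ for all $j\in[0,n]$;
\item[(ii)] the set $\mathcal L_n=\bigcup_{j=0}^n\big(j+\LL_S(a_j)\big)$ has at most $H$ elements;
\item[(iii)] $\max\LL_S(a_0)\ge n$.
\end{enumerate}}

Suppose that {\bf B} holds. Then $\min\LL_R(a_0)\le H_0$ and $\max\LL_R(a_0)\ge n/N$, so one of $\rho_1(R),\dots,\rho_{H_0}(R)$ is infinite. If $\Delta(R)\subseteq[1,d]$ and $n$ is large, then $\LL_R(a_0)$ contains $\ell_0\le H_0$ and $\ell_1,\dots,\ell_H$ with $N\ell_i<\ell_{i+1}\le N\ell_i+d$. By \eqref{refine} this contradicts (ii). If $R$ is locally tame, then Lemma \ref{arith}.3, (i), and \eqref{refine} show that $\mathcal L_n$ meets $[j,\,j+N(H_j+\tau(x_j))]$ for all $j\in[0,n]$. These intervals do not depend on $n$, so for large $n$ there are $H+1$ pairwise disjoint ones among them. Again this contradicts (ii).

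\smallskip
It remains to prove {\bf B}. By a {\it family} we mean a sequence $(X_i)_{i\ge1}$ of non-zero reduced divisors, its {\it members}, with the following properties. They are pairwise disjoint and disjoint from $C_0$. They have the same class, called the class of the family, and the same number $\ell$ of components $X_{i,1},\dots,X_{i,\ell}$. For each $\gamma\in\{0,\pm1\}^\ell$, the sequence $\gamma(X_i)=\sum_\lambda\gamma_\lambda[X_{i,\lambda}]$ is constant or injective. The last property can always be achieved by passing to a subsequence.

A family is {\it irreducible} if $\gamma(X_i)$ is injective whenever $\gamma$ is the characteristic vector of a proper non-empty subset of $[1,\ell]$. If a subset gives a constant sequence, then so does its complement. Hence every family is a memberwise sum of irreducible ones. Given a part of a sum of pairwise disjoint divisors, we say that it {\it splits} a summand $X$ if its restriction to the support of $X$ is neither $0$ nor $X$.

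In both cases below we use a divisor $C=C_0+B+B'$, where the three summands are pairwise disjoint, and $B,B'$ are reduced, have opposite classes, and have at most $k$ components each. Thus $C$ is principal, and the number of its parts is at most some $h$ independent of $n$. A decomposition of $C$ into non-zero parts has at most $h$ summands and is determined by its partial sums. So there are at most $2^h$ decompositions.

\smallskip\noindent
CASE 1: $G$ has an element $g$ of infinite order.

By Proposition \ref{moving} there are families of classes $g$ and $-g$. Split them into irreducible families. The classes of infinite order which occur satisfy a relation with positive coefficients. Choose a minimal non-empty collection of these families, of classes $s_1,\dots,s_m$, which admits such a relation. Then $m\ge2$, and all integral relations among $s_1,\dots,s_m$ are multiples of a single $r\in\N^m$. Indeed, a second independent relation would yield a non-negative relation of smaller support.

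A {\it block} is a sum of pairwise disjoint members, $r_l$ of them from the $l$-th family. Blocks are principal. We write a block as $U=U'+U''$, where $U'$ collects the members from the first family. Fix a block $U_0=\dv(u)$ and put $x_j=u^j$.

Given $n$, choose $C$ as above and disjoint from $U_0$, with $[B]=-nr_1s_1$. Then choose the members of blocks $U_1,\dots,U_n$ one at a time, each disjoint from $C+U_0$ and from its predecessors. We require that no proper non-zero part of the new member has class $-[E]-\sum n_ls_l$, where $n_l\in[0,nr_l]$ and $E$ is a part of the sum of $C$ and the preceding members. By irreducibility, only finitely many members are excluded. Looking at the last member that is split, we see that a principal part of $C+U_1+\dots+U_n$ splits no member.

Let $a_j\in cc'S$ have the divisor $C+U_{j+1}+\dots+U_n$. Then (iii) is clear. We have $a_jx_j=(cb)(c'b')$ with $b,b'\in S$ and
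\[
\dv(b)=B+jU_0'+\sum_{i>j}U_i',\qquad \dv(b')=B'+jU_0''+\sum_{i>j}U_i''.
\]
Neither $\sum_{i\ge1}U_i'$ nor $\sum_{i\ge1}U_i''$ has a non-zero principal part, since a non-zero relation involves all of $s_1,\dots,s_m$. So the divisor of every non-unit factor of $cb$ or $c'b'$ meets $C+jU_0$. Hence (i) holds with $H_j=2(h+j\deg U_0)$.

Consider a factorization of $a_j$ in $S$. Its atoms disjoint from $C$ are blocks. Any other atom consists of a non-zero part $E$ of $C$ and of $\nu_l$ members from the $l$-th family, for $l\in[1,m]$. Here $\sum\nu_ls_l=-[E]$, and $\nu\not\ge r$ because the atom contains no block. These conditions determine $\nu$ from $E$. Therefore the induced decomposition of $C$, say into $i$ parts, determines the sum $er$ of the vectors $\nu$, and the factorization has length $n-j-e+i$. So (ii) holds with $H=2^h$.

\smallskip\noindent
CASE 2: $G$ is a torsion group.

Choose distinct non-zero $g_1,g_2,\ldots\in G$. By Proposition \ref{moving} there is a family of class zero whose members are sums of two disjoint divisors of classes $g_i$ and $-g_i$. The classes of their components take infinitely many values, so one of its irreducible summands $(X_i)$ has $\ell\ge2$. Let $r$ be the order of its class.

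Finitely generated subgroups of $G$ are finite. After passing to a subsequence, we may thus assume the following for each $\gamma$ giving an injective sequence: $\gamma(X_i)$ lies outside the subgroup generated by the values of the constant sequences and by the classes of the components of $X_1,\dots,X_{i-1}$. Then in any relation $\sum_i\gamma^{(i)}(X_i)=0$, all $\gamma^{(i)}$ give constant sequences. By irreducibility it follows that
\begin{equation}\label{split}
\text{two parts of $X_1+\dots+X_{nr}$ with the same class split the same members.}
\end{equation}
In particular, a principal part splits no member.

Let $x_j$ have the divisor $X_1+\dots+X_{jr}$. Given $n$, choose $C$ as above and disjoint from $X_1,\dots,X_{nr}$, with $[B]=-\sum_{i\le nr}[X_{i,1}]$. Take $b,b'\in S$ with
\[
\dv(b)=B+\sum_{i\le nr}X_{i,1},\qquad \dv(b')=B'+\sum_{i\le nr}(X_i-X_{i,1}),
\]
and put $a_j=(cb)(c'b')/x_j\in cc'S$. Again (iii) is clear. By \eqref{split}, the divisor of every non-unit factor of $cb$ or $c'b'$ meets $C$. So (i) holds with $H_j=2h$.

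Consider a factorization of $a_j$ in $S$. Its atoms disjoint from $C$ are sums of exactly $r$ members. An atom meeting $C$ in a part $E$ contains fewer than $r$ whole members, and by \eqref{split} the set of members it splits is determined by $E$. Let $er$ be the number of members that meet some atom of the second kind. Once the decomposition of $C$, say into $i$ parts, is given, there are at most $h+1$ possible values of $e$, independently of $j$. The factorization has length $n-j-e+i$, so (ii) holds with $H=(h+1)2^h$.
\end{proof}

\begin{theorem}\label{global}
For a noetherian local domain $R$ which is not a field, the following conditions are equivalent.
\begin{enumerate}
\item $R$ is globally tame.
\item $\rho(R)<\infty$.
\item $\rho_k(R)<\infty$ for all $k\in\N$.
\item $\Rb$ is local and finite over $R$, and the groups $\Co(R)$ and $\mathcal C(\Rb)$ are finite.
\end{enumerate}
\end{theorem}

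\begin{proof}
If $\dim R=1$, then (4) says that $\Rb$ is a valuation domain with $(R:\Rb)\ne0$, and the theorem is part of \cite[Theorem 3.8(b)]{GR}. Let $\dim R\ge2$.

$(1)\Rightarrow(2)\Rightarrow(3)$ Use Lemma \ref{arith}.1 and $\rho_k(R)\le k\rho(R)$.

$(3)\Rightarrow(4)$ By Lemma \ref{arith}.4 we have $\Lambda(R)=\infty$. So $T$ is finite by Theorem \ref{bounded} and Lemma \ref{facts}.1, and it is local by Lemma \ref{lengths}.4. Proposition \ref{infinite} shows that both groups are finite. Now apply Proposition \ref{structure} and Lemma \ref{lengths}.3.

$(4)\Rightarrow(1)$ No prime of height one of $\Rb$ contains $\m$, whence $T\subseteq\Rb$. So $T$ is finite and local, and Proposition \ref{finite} applies.
\end{proof}

\begin{theorem}\label{local}
Let $R$ be a noetherian local domain which is not a field.
\begin{enumerate}
\item If $T$ is not finite, then $R$ is locally tame and $\mathsf c(R)<\infty$.
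\item If $\Co(R)$ and $\mathcal C(\Rb)$ are finite, then $R$ is locally tame.
\item If $T$ is finite and local, then the following conditions are equivalent.
\begin{enumerate}
\item $R$ is locally tame.
\item $R$ is globally tame.
\item $\mathsf c(R)<\infty$.
\item $\Delta(R)$ is finite.
\item $\Co(R)$ and $\mathcal C(\Rb)$ are finite.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma \ref{facts}.1, the ring $A$ has an associated prime of dimension one. If it is non-zero, use Theorem \ref{bounded} and Lemma \ref{arith}.4. Otherwise $A$ is a one-dimensional domain. Then $\Rb$ is local and finite over $R$, and $R$ is globally tame by Theorem \ref{global}.

2. This follows from 1.\ and Proposition \ref{finite}.

3. Proposition \ref{finite} gives (e) $\Rightarrow$ (b). Clearly (b) implies (a), and (b) $\Rightarrow$ (c) $\Rightarrow$ (d) by Lemma \ref{arith}.1. Each of (a) and (d) implies (e) by Proposition \ref{infinite}.
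\end{proof}

Globally tame domains satisfy the Structure Theorem for Sets of Lengths (\cite{GK}), which in turn implies that the set of distances is finite. So the conditions in Theorem \ref{local}.3 are also equivalent to the validity of the Structure Theorem. The next corollary covers, in particular, all henselian noetherian local domains.

\begin{corollary}\label{three}
If $\Rb$ is local or $\depth R\ge2$, then exactly one of the following holds.
\begin{enumerate}
\item $A$ has a non-zero associated prime of dimension one, and $\Lambda(R)<\infty$.
\item $R$ is globally tame.
\item $R$ is not locally tame, and $\Delta(R)$ is infinite.
\end{enumerate}
In particular, $R$ is locally tame if and only if $\mathsf c(R)<\infty$, if and only if $\Delta(R)$ is finite.
\end{corollary}

\begin{proof}
If $T$ is not finite, then (1) or (2) holds by the proof of Theorem \ref{local}.1. If $T$ is finite, then it is local, and (2) or (3) holds by Theorem \ref{local}.3. The remaining assertions follow from Lemma \ref{arith}.
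\end{proof}

\begin{corollary}
Let $\depth R\ge2$, and let $R$ be locally tame or $\Delta(R)$ be finite. Then $\Rb$ is finite over $R$, and the non-normal locus of $R$ has dimension at most one. In particular, a Cohen--Macaulay local domain of dimension at least three is locally tame if and only if it is integrally closed with finite class group.
\end{corollary}

\begin{proof}
We have $T=R$, so Theorem \ref{local}.3 and Proposition \ref{structure} apply. In the Cohen--Macaulay case every $\q\in\X$ has height one and $\dim R/\q\ge2$, so no prime is singular.
\end{proof}

We close with examples of the three cases of Corollary \ref{three}, and with one showing that its hypothesis is needed.

\begin{example}~

1. Let $d\ge1$. The ring $\Q[[X,Y_1,\dots,Y_d,Z]]/(Z^2,ZY_1,\dots,ZY_d)$ contains a field and has positive depth, so it is the completion of a noetherian local domain $R$ by Lech's theorem \cite{Le}. It has only one minimal prime, whence $\Rb$ is local. The annihilator of $Z$ is a prime of dimension one. Thus $\dim R=d+1$ and $\Lambda(R)<\infty$.

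2. Let $F$ be a field and $R=F[[X^2,XY,Y]]$. Then $\Rb=F[[X,Y]]$ is factorial, and $\Co(R)\cong F((X))^\times/F((X^2))^\times F[[X]]^\times$ has order two. So $R$ is globally tame, although its non-normal locus is a curve.

3. For $R=F[[X^2,X^3,Y]]$ we have the same integral closure, but $\Co(R)\cong F((Y))/F[[Y]]$. So $R$ is not locally tame and $\Delta(R)$ is infinite, even if $F$ is finite.
\end{example}

\begin{example}\label{glued}
There is a noetherian local domain $R$ such that $T=\Rb$ is finite over $R$, the group $\mathcal C(\Rb)$ is infinite, and $\Lambda(R)\le2$.
\end{example}

\begin{proof}
We combine Claborn's method of splitting elements \cite{Cl} with the gluing of maximal ideals that have no non-zero prime in common (compare \cite{DL}). For a local ring $(D,\n)$ put $D(Y)=D[Y]_{\n D[Y]}$.

Let $S_0$ be the semilocalization of $\Q[X_1,\dots,X_4]/(X_1X_2-X_3X_4)$ at the origin, where the class group is $\Z$, and at a second rational point. Suppose that $S_n$ has two maximal ideals $M_1,M_2$, and let $a\in S_n^\bullet$. Let $S_{n+1}$ be the semilocalization of $S_n[Y,a/Y]$ at the centers of $(S_n)_{M_1}(Y)$ and $(S_n)_{M_2}(a/Y)$. These two rings are the localizations of $S_{n+1}$ at its maximal ideals. As all rings are countable, we can arrange that every non-zero element of $S=\bigcup S_n$ is treated at some stage.

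The ring $S$ has two maximal ideals $M_1,M_2$, and its localizations arise from those of $S_0$ by adjoining countably many indeterminates in this way. They are noetherian \cite[Chapter 0, (10.3.1.3)]{EGA}, integrally closed, and three-dimensional. So $S$ is noetherian and integrally closed, and its class group is infinite by faithful flatness. By construction, every $a\in S^\bullet$ is a product $a_1a_2$ with $a_1\notin M_2$ and $a_2\notin M_1$, and these factors are unique up to units.

Both residue fields are isomorphic to $\Q(Y_1,Y_2,\dots)$. Identify them, and let $R$ consist of the elements of $S$ whose two residues agree. Then $S$ is finite over $R$, so $R$ is noetherian by the Eakin--Nagata theorem. It is local with $\m=M_1\cap M_2$, and $T=\Rb=S$. A non-zero $a=a_1a_2\in\m$ is an atom of $R$ if $a_1$ or $a_2$ is an atom of $S$. Otherwise write $a_i=p_ib_i$ with atoms $p_i$ and non-units $b_i$ of $S$. Then $a=(p_1b_2)(p_2b_1)$ is a product of two atoms of $R$.
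\end{proof}

\end{document}
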